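\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\whp{\textbf{whp}}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\eps{\varepsilon}
\newcommand\ett[1]{\boldsymbol1[#1]}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cJ{\mathcal J}
\newcommand\cS{\mathcal S}
\newcommand\RSA{\emph{Random Structures Algorithms} }
\newcommand\CPC{\emph{Combin. Probab. Comput.} }

\begin{document}
\title[Hamilton cycles obeying traffic rules]
{Hamilton cycles obeying traffic rules in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A traffic rule at a vertex says which edges a walk may leave by, given the
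edge it arrived by. For any undirected rules that always offer $r$ exits, a
random $d$-regular graph with $k$ random balanced edge-colourings, each using
$n$ colours, has a Hamilton cycle obeying the rules and rainbow in every
colouring, with probability tending to 1, if and only if
$r>(d/(d-2))^{(k+1)(d-2)/2}$. In particular, without colours three exits
suffice for every $d$. For arbitrary directed rules of bounded degree, and $d$
between a power of $\log n$ and $n^{1/4}$, there is a sharp threshold where the
geometric mean over the vertices of the average number of exits is $e^{k+1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A \emph{traffic rule} at a vertex of degree $d$ is given by a loopless directed
graph on $\{1,\dots,d\}$, called its \emph{connection graph}. The edges at the
vertex are numbered, and a walk arriving by edge $a$ may leave by edge $b$ only
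if $(a,b)$ is an arc. A cycle is \emph{legal} if it can be traversed obeying
the rules at all its vertices. Undirected connection graphs are regarded as
symmetric directed graphs.

Janson and Wormald \cite{JW} met one such rule, `go straight ahead', in their
work on rainbow Hamilton cycles in random regular graphs. They proposed the
study of general rules \cite[Remark 2.3]{JW}, other instances being Garmo's
random railways \cite{Garmo} and Gamburd's oriented cubic graphs
\cite{Gamburd}. The purpose of this paper is to find out how much freedom the
rules must leave for a random regular graph to remain Hamiltonian.

The model is as follows. Connection graphs $K_1,\dots,K_n$ are given in
advance. We take a uniformly random $d$-regular graph on $\{1,\dots,n\}$, with
$dn$ even, number the edges at each vertex $v$ uniformly at random, and impose
$K_v$ there. We also take $k\ge0$ independent colourings of the edges, each
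uniform among those that use $n$ colours exactly $d/2$ times each. (If $k>0$,
then $d$ must be even.) We write $G_k(n,d)$ for the result, and call a cycle
\emph{rainbow} if no colouring repeats a colour on it; for $k=0$ every cycle is
rainbow. Limits are for $n\to\infty$, and \whp{} means with probability tending
to 1. Let
\[
\rho_d:=\Bigl(\frac d{d-2}\Bigr)^{(d-2)/2},
\]
which increases from $\rho_3=\sqrt3$ and $\rho_4=2$ to the limit $e$.

Our first result settles the problem for regular undirected rules.

\begin{theorem}\label{T1}
Fix $d\ge3$, $r\ge1$ and $k\ge0$, and let $K_1,\dots,K_n$ be arbitrary
$r$-regular undirected graphs. Then $G_k(n,d)$ \whp{} has a legal rainbow
Hamilton cycle if $r>\rho_d^{k+1}$, and \whp{} has none otherwise.
\end{theorem}

Thus the structure of the connection graphs is irrelevant; they need not even
be connected. Without colours, three exits suffice for every $d$, and two
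suffice only for $d=3$. With one colouring, eight exits suffice for every $d$.
The case $r=d-1$ has no traffic restrictions. For $k=0$ it is the theorem of
Robinson and Wormald \cite{RW92,RW94} that random regular graphs are
Hamiltonian (which we use when $d\le4$), and for $k=1$ it is the theorem of
\cite{JW} that there is a rainbow Hamilton cycle exactly when $d\ge8$. For
$k=2$ the condition becomes $d\ge18$.

Our second result allows the rules to be directed and irregular, and to be much
stricter at some vertices than at others. Let $r_v$ be the average out-degree
of $K_v$.

\begin{theorem}\label{T2}
Given $\eps>0$, $\Delta$ and $k\ge0$, there is a constant $C$ such that the
following holds whenever $(\ln n)^C\le d\le n^{1/4}$. Let $K_1,\dots,K_n$ be
arbitrary connection graphs with all in- and out-degrees at most $\Delta$ and
all $r_v\ge1$, and put
\[
\bar h:=\frac1n\sum_{v}\ln r_v .
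\]
Then $G_k(n,d)$ \whp{} has a legal rainbow Hamilton cycle if
$\bar h\ge k+1+\eps$, and \whp{} has none if $\bar h\le k+1-\eps$.
\end{theorem}

In other words, visiting every vertex once costs one unit of entropy per step,
and each colouring costs one more.

Legal cycles have also been studied under the name of compatible cycles.
Krivelevich, Lee and Sudakov \cite{KLS} showed that $G(n,p)$, for
$np\gg\ln n$, stays Hamiltonian when a small constant proportion of the exits
from each edge is forbidden. Aigner-Horev, Hefetz and Person \cite{AHP}
recently extended this to pseudorandom graphs of large constant degree; see
\cite{BDGL} for dense graphs. In those results the rules may be chosen after
the graph, but most exits must stay open. Here the rules come first, and all
but a bounded number of exits may be closed. For rainbow cycles without spare
colours in pseudorandom graphs, see \cite{AHPT}. Related exact thresholds are
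known for loose Hamilton cycles in random regular hypergraphs \cite{AGIR} and
for tight Hamilton cycles in random hypergraphs \cite{DF,NS}, where the
constant $e$ also appears.

\begin{remark}\label{Ropen}
For fixed $d$, Theorem~\ref{T3} below gives a sufficient condition that covers
many irregular rules and mixtures of rules, but it is not known to be sharp in
that generality. We expect Theorem~\ref{T2} to hold for every sufficiently
large fixed $d$ if the connection graphs have no sources or sinks. We have not
proved this.
\end{remark}

\begin{remark}
Average degrees alone cannot decide the matter if $\Delta$ is unrestricted. Let
every connection graph be $K_{2,d-2}$, with $d$ large and fixed, so that $r_v$
is nearly 4, and call the edge-ends in the small class hubs. A legal Hamilton
cycle has as many edges with no hub as edges with two, and the whole graph has
only about $2n/d$ of the latter. But about $e^{-2}n$ vertices are not reached
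from any hub, and each of them needs one of the former.
\end{remark}

Theorem~\ref{T1} is proved by small subgraph conditioning
\cite{RW92,RW94,J95}, with cycles passing through colours as in \cite{JW}. The
second moment turns out to depend on the rules through a single number, and its
maximisation reduces to a convexity argument in one variable. For irregular
rules the second moment can exceed the square of the first by an exponential
factor, so a different method is needed. For Theorem~\ref{T2} we use a rough
second moment bound to cover the graph by paths in many ways, and join the
paths with reserved edges by means of the theorem of Frankston, Kahn, Narayanan
and Park \cite{FKNP}; see Section~\ref{S:irr}.

\section{Multigraphs, tuples, and weighted rules}\label{S:prel}

Throughout,
\[
q:=d/2,\qquad p:=2/d,\qquad N:=qn,\qquad [x]_j:=x(x-1)\cdots(x-j+1).
\]
We use the configuration model \cite{NW99}, extended to include the colours.
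Each vertex is a \emph{cell} of $d$ numbered \emph{half-edges}. In each
colouring, each of the $n$ colours is a cell of $q$ \emph{slots}. Half-edges
and slots are called \emph{points}. A \emph{tuple} consists of two half-edges
and one slot from each colouring, and represents a coloured edge. A
\emph{configuration} is a partition of all the points into $N$ tuples.

A uniformly random configuration defines a coloured multigraph $G_k^*(n,d)$
with traffic rules, and $G_k(n,d)$ is obtained by conditioning on the
multigraph being simple. For $d=o(n^{1/3})$, McKay \cite{McKay} showed that
\begin{equation}\label{simple}
\P\bigl(G_k^*(n,d)\text{ is simple}\bigr)=\exp\bigl((1-d^2)/4+o(1)\bigr).
\end{equation}
For fixed $d$ we may therefore work with the multigraph.

For an undirected connection graph $K$, define
\[
\theta(K):=\min_P\ \frac1d\sum_{a,b}P(a,b)^2,
\]
where $P$ ranges over the symmetric stochastic matrices supported on the edges
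of $K$; if there is none, $\theta(K)=\infty$. This is the least probability
that two drivers who arrive by the same random edge, and turn independently
according to $P$, leave together. Always $\theta(K)\ge1/(d-1)$, and
$\theta(K)=1/r$ if $K$ is $r$-regular. We prove the positive half of
Theorem~\ref{T1} in the following more general form.

\begin{theorem}\label{T3}
Fix $d\ge5$ and $k\ge0$. If the connection graphs are undirected and
\[
\limsup_{n\to\infty}\frac1n\sum_v\theta(K_v)<\rho_d^{-(k+1)},
\]
then $G_k^*(n,d)$, and hence $G_k(n,d)$, \whp{} has a legal rainbow Hamilton
cycle.
\end{theorem}

\begin{remark}
If each $K_v$ is regular, the condition is that the harmonic mean of the $r_v$
exceeds $\rho_d^{k+1}$. For example, if $k=0$ and $d\ge22$ is even, one third
of the vertices may be crossings at which no turn is allowed, the others being
unrestricted.
\end{remark}

\section{Small subgraphs}\label{S:small}

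We use small subgraph conditioning in the form below; see
\cite[Theorem 4.1 and Corollary 4.2]{NW99} or \cite[Chapter 9]{JLR}.

\begin{theorem}\label{T0}
Let $Z=Z(n)\ge0$ with $\E Z=1$, and let $X_\gamma=X_\gamma(n)$ be non-negative
integer valued, with $\gamma$ in a countable set. Let $\lambda_\gamma>0$ and
$\delta_\gamma>-1$. Suppose that, for every finitely supported family of
non-negative integers $m_\gamma$,
\begin{enumerate}
\item[(i)] $\E\prod_\gamma[X_\gamma]_{m_\gamma}\to
  \prod_\gamma\lambda_\gamma^{m_\gamma}$,
\item[(ii)] $\E\bigl(Z\prod_\gamma[X_\gamma]_{m_\gamma}\bigr)\to
  \prod_\gamma\bigl(\lambda_\gamma(1+\delta_\gamma)\bigr)^{m_\gamma}$,
\end{enumerate}
and that
\begin{enumerate}
\item[(iii)] $\E Z^2\to\exp\bigl(\sum_\gamma\lambda_\gamma\delta_\gamma^2\bigr)
  <\infty$.
\end{enumerate}
Then $Z>0$ \whp.
\end{theorem}

Assume the hypotheses of Theorem~\ref{T3}, so that $p<1/2$. There are finitely
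many connection graphs $K$. We fix a minimising matrix $P_K$ for each one with
$\theta(K)<\infty$. By considering subsequences, we may assume that the
proportion of vertices with $K_v=K$ has a limit $f_K$. Then
\begin{equation}\label{theta}
\frac1{d-1}\le\theta:=\sum_Kf_K\theta(K)<\rho_d^{-(k+1)}.
\end{equation}

A random \emph{selection} is made by choosing, independently, a pair $\{a,b\}$
of half-edges at each vertex $v$ with probability $pP_{K_v}(a,b)$, and a
uniformly random slot of each colour. Every point is then selected with
probability $p$. A selection \emph{fits} a configuration if its points are
exactly those in the tuples of some Hamilton cycle, which is then legal and
rainbow. All selections have the same probability of fitting the random
configuration. Let $Z$ be the conditional probability, given the configuration,
that the random selection fits, normalised so that $\E Z=1$.

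The small subgraphs are the cycles of the \emph{incidence multigraph}, whose
nodes are the cells and the tuples, each point being an edge between its cell
and its tuple. Read from one of its cells in one direction, such a cycle is a
sequence of \emph{passages} through cells. A passage through a vertex with
connection graph $K$, in by $a$ and out by $b$, has \emph{type} $(K,a,b)$, and
we give it
\[
\text{kind }\kappa=0,\qquad\text{weight }w=f_K/d,\qquad
\text{value }P=P_K(a,b).
\]
Here $a\ne b$, but $ab$ need not be an edge of $K$. A passage through a colour
of the $j$th colouring has type and kind $j$, weight $q-1$ and value 0. In both
cases we put $c:=(P-p)/(1-p)$. Let $\nu_0=2$ and $\nu_1=\dots=\nu_k=1$, and let
$\nu(x,y):=\nu_y-\ett{x=y}$. This is the number of other points of kind $y$ in
the tuple of a point of kind $x$.

The type $\gamma$ of a cycle is its sequence of passage types, up to rotation
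and reversal, and $X_\gamma$ is the number of cycles of type $\gamma$.

The next three lemmas are proved in Sections \ref{SE}--\ref{SV}. The first
holds for arbitrary connection graphs.

\begin{lemma}\label{LE}
Uniformly in $d\ge3$, the expected number of legal rainbow oriented Hamilton
cycles in $G_k^*(n,d)$ is
\[
\Theta\Bigl(n^{(k-1)/2}\rho_d^{-(k+1)n}\prod_vr_v\Bigr).
\]
\end{lemma}

\begin{lemma}\label{LC}
For a type $\gamma$ with $i$ passages, let
\[
\lambda_\gamma=\frac1{2i}\sum\prod_{j=1}^iw_j\,\nu(\kappa_{j-1},\kappa_j),
\qquad
\delta_\gamma=\prod_{j=1}^ic_j-\prod_{j=1}^iP_j,
\]
where $\kappa_0=\kappa_i$ and the sum is over the distinct sequences
representing $\gamma$. The types with $\lambda_\gamma>0$ satisfy
$\delta_\gamma>-1$ and conditions \textup{(i)} and \textup{(ii)} of
Theorem~\ref{T0}.
\end{lemma}

\begin{lemma}\label{LV}
We have
\[
\zeta:=1-\frac{(1+kp)(1+\theta-2p)}{2(1-p)^2}>0
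\quad\text{and}\quad
\E Z^2\to\Bigl(\frac{(1-\theta)(1-p)^{k-2}}{2\zeta}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Only (iii) remains to be checked. Let $A_y$ be the sum of $wc^2$ over the
passage types of kind $y$. Using $dp=2$, we find
\[
A_0=\frac{\theta-p^2}{(1-p)^2},\qquad A_1=\dots=A_k=\frac p{1-p}.
\]
Let $\Gamma$ be the non-negative matrix $(\nu(x,y)A_y)_{x,y=0}^k$. It is a
diagonal matrix plus a matrix of rank one, so for $z\ge0$,
\[
\det(I-z\Gamma)=\prod_y(1+zA_y)\Bigl(1-\sum_y\frac{\nu_yzA_y}{1+zA_y}\Bigr).
\]
At $z=1$ this equals $(1-p)^{-k}\bigl(2-(1+kp)(1+A_0)\bigr)=2\zeta(1-p)^{-k}>0$.
The last factor decreases with $z$, so the determinant is positive on $[0,1]$.
By the Perron--Frobenius theorem, $\Gamma$ has spectral radius less than 1.
Hence
\[
\sum_\gamma\lambda_\gamma\prod_jc_j^2=\sum_{i\ge1}\frac{\Tr\Gamma^i}{2i}
=-\tfrac12\ln\bigl(2\zeta(1-p)^{-k}\bigr).
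\]
The other terms of $\delta_\gamma^2$ vanish unless all passages have kind 0.
Over such passage types, $\sum wP^2=\theta$ and $\sum wcP=(\theta-p)/(1-p)$.
Therefore
\[
\sum_\gamma\lambda_\gamma\prod_jP_j^2=-\tfrac12\ln(1-\theta),
\qquad
-2\sum_\gamma\lambda_\gamma\prod_jc_jP_j=\ln\frac{1-\theta}{1-p},
\]
the last sum converging absolutely by the Cauchy--Schwarz inequality. The three
expressions add up to the logarithm of the limit in Lemma~\ref{LV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $r>\rho_d^{k+1}$. If $d\ge5$, apply Theorem~\ref{T3}. If $d\le4$, then
necessarily $k=0$ and $r=d-1$, and the result is that of \cite{RW92,RW94}.

If $r<\rho_d^{k+1}$, the expectation in Lemma~\ref{LE} tends to 0. If
$r=\rho_d^{k+1}$, then a positive power of $d/(d-2)$ is an integer, so $d\le4$.
This leaves only $d=4$, $r=2$, $k=0$, when the expectation is $O(n^{-1/2})$. In
both cases Markov's inequality and \eqref{simple} finish the proof.
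\end{proof}

\section{Expectation}\label{SE}

Let $m(j):=(2j-1)!!$ be the number of pairings of $2j$ points, with $m(0)=1$.
For $j\ge1$, let $h(j):=2^{j-1}(j-1)!$ be the number of ways to join $j$ paths,
each with two free half-edges, into one cycle, and let $\eta(j):=h(j)/m(j)$.
Then $\eta$ is decreasing, and by Stirling's formula
\begin{equation}\label{stirling}
m(j)\sim\sqrt2\,(2j/e)^j,\qquad\eta(j)\sim\tfrac12\sqrt{\pi/j}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LE}]
An oriented cycle is specified by one of $(n-1)!$ cyclic orders and one of
$dr_v$ arcs at each $v$. It is present with probability $m(N-n)/m(N)$, and then
rainbow with probability $\bigl(q^n/\binom Nn\bigr)^k$. Since
$(q-1)^{q-1}/q^q=1/(q\rho_d)$, we have
\[
d^n(n-1)!\,\frac{m(N-n)}{m(N)}=\Theta\bigl(n^{-1/2}\rho_d^{-n}\bigr),
\qquad
q^n\Big/\binom Nn=\Theta\bigl(n^{1/2}\rho_d^{-n}\bigr).\qedhere
\]
\end{proof}

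\section{Short cycles}\label{SC}

\begin{proof}[Proof of Lemma~\ref{LC}]
We count cycles with a chosen initial cell and direction, so that a cycle with
$i$ passages is counted $2i$ times. The cell and points of a passage of type
$(K,a,b)$ can be chosen in $(f_K+o(1))n$ ways, and those of a passage through a
given colouring in $(1+o(1))nq(q-1)$ ways. The entry point of the $j$th passage
must lie in the same tuple as the exit point of the previous one. The
probability of this is asymptotically $\nu(\kappa_{j-1},\kappa_j)$ divided by
the number of points of kind $\kappa_j$, which is $dn$ or $qn$. For boundedly
many disjoint requirements of this sort, the probabilities asymptotically
multiply. This gives $\E X_\gamma\to\lambda_\gamma$.

Weighting by $Z$ amounts to taking a random selection, and then a uniformly
random configuration that it fits. Given the selection, the unselected points
form a uniform configuration, and the selected ones a uniform Hamilton cycle
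with slots assigned uniformly to its edges. A selected and an unselected point
cannot share a tuple. For two unselected points, the probability of doing so is
asymptotically multiplied by $1/(1-p)$. For two selected points it is
multiplied by $1/p$, because $h(n-j)/h(n)\sim(2n)^{-j}$. The one exception is
that selected half-edges cannot close a short cycle.

Write 1 for selected and 0 for unselected, and let $B_j$ be the $2\times2$
transition matrix from the state of the entry point of the $j$th passage to
that of its exit point. It has stationary distribution $(1-p,p)$ and
$B_j(1,1)=P_j$. So the $B_j$ have common eigenvectors, and eigenvalues 1 and
$c_j$. Summing over the states of the $i$ tuples, and omitting the term in
which all are selected, we see that the weighting multiplies the expected
number of cycles by
\[
\Tr(B_1\cdots B_i)-\prod_jP_j=1+\delta_\gamma
\]
in the limit. This is at least $\prod_jB_j(0,0)$, which is positive since
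$p<1/2$.

In a mixed factorial moment, families of disjoint cycles contribute the product
of these limits, by the same count. A union of distinct cycles that are not all
disjoint has more edges than nodes in the incidence multigraph, so its expected
number of copies is $O(1/n)$ under either measure. This proves (i) and (ii).
\end{proof}

\section{Variance}\label{SV}

We begin with the maximisation. For $0\le t\le1$, define
\begin{align*}
g(t)&:=(1-t)\ln\frac{(1-t)q}{q-1}+(q-2+t)\ln\frac{(q-2+t)q}{(q-1)^2},\\
\Psi(t)&:=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p}+(k+1)g(t),\\
f_\theta(x)&:=1+2p(x-1)+p\theta(x-1)^2,\\
J_\theta(t)&:=\sup_{x>0}\bigl(2t\ln x-\ln f_\theta(x)\bigr).
\end{align*}
Here $f_\theta$ is the generating function of a variable $\xi\in\{0,1,2\}$ with
mean $2p$, and $J_\theta$ is the rate function of $\xi/2$.

\begin{lemma}\label{Lmax}
Let $d\ge5$, let $\theta$ satisfy the inequalities in \eqref{theta}, and put
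$F:=J_\theta-\Psi$. Then $F(p)=F'(p)=0$, $F''(p)>0$, and $F(t)>0$ for all other
$t\in[0,1]$.
\end{lemma}

\begin{proof}
Both $J_\theta$ and $\Psi$ are continuous on $[0,1]$, and they vanish at $p$
together with their derivatives. Since $J_\theta(1)=-\ln(p\theta)$ and
$g(1)=\ln\rho_d$,
\[
F(1)=-\ln\theta-(k+1)\ln\rho_d>0.
\]

Let $0<t<1$ and $z:=t(1-t)$. Tilt the law of $\xi$ exponentially so that its
mean is $2t$, and write the tilted probabilities as $1-t-\sigma$, $2\sigma$ and
$t-\sigma$. The ratio $(1-t-\sigma)(t-\sigma)/\sigma^2$ is unchanged by
tilting; call it $1+b$. Then $z=\sigma+b\sigma^2$. Moreover
\[
1+b=\frac{\theta(1-2p+p\theta)}{p(1-\theta)^2}\ge\frac{d-3}{2(d-2)}\ge\frac13,
\]
because the first fraction increases with $\theta$ and $\theta\ge1/(d-1)$. The
tilted variance of $\xi/2$ is $z-\sigma/2=\sigma(1+2b\sigma)/2$, and
$J_\theta''(t)$ is its reciprocal. As $(1+2b\sigma)^2=1+4bz$, we obtain
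\[
F''(t)=\frac1{z\sqrt{1+4bz}}-\frac{(k+1)(q-1)}{(1-t)(q-2+t)}.
\]
This has the sign of $1-\phi(t)$, where
\[
\phi(t):=(k+1)(q-1)\frac{t}{q-2+t}\sqrt{1+4bt(1-t)}.
\]

We claim that $\{t:\phi(t)\ge1\}$ is an interval $[t_0,1]$. Note that
$\phi(0)=0$ and $\phi(1)=k+1\ge1$. If $b\ge0$, then $\ln\phi$ is concave, and
the claim follows. If $-2/3\le b<0$, then $\phi$ is increasing. Indeed,
\[
(\ln\phi)'(t)=\frac{q-2}{t(q-2+t)}+\frac{2b(1-2t)}{1+4bz}
\]
is positive for $t\ge1/2$. For $t\le1/2\le q-2$ it is at least
$1/(2t)-4(1-2t)=(1-4t)^2/(2t)$.

So $F''>0$ on $(0,t_0)$, and $F$ is concave on $[t_0,1]$. If $p\ge t_0$,
concavity would give $F(1)\le0$. Hence $p<t_0$, and $F$ is positive on
$[0,t_0]\setminus\{p\}$ by strict convexity. It is then positive on $[t_0,1]$,
being concave there and positive at both ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LV}]
Direct calculation gives
\[
J_\theta''(p)=\frac2{p(1+\theta-2p)},\qquad\Psi''(p)=\frac{1+kp}{p(1-p)^2}.
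\]
Thus $\zeta=1-\Psi''(p)/J_\theta''(p)$, which is positive by Lemma~\ref{Lmax}.

Make two independent selections of pairs at the vertices, and let $\xi_v$ be
the number of half-edges that they share at $v$. Then $\E\xi_v=2p$ and
$\P(\xi_v=2)=p\theta(K_v)$, so $\xi_v$ has generating function
$f_{\theta(K_v)}$. Put $2T:=\sum_v\xi_v$, and let $2u$ be the number of $v$
with $\xi_v=1$. We have $\E Z^2=\E R$, where $R$ is the conditional probability
that both sets of half-edges form rainbow Hamilton cycles, divided by the
square of the probability for one.

The shared half-edges must be paired with each other, so $R=0$ unless $T$ is an
integer. If $0<T<n$, they must form $u\ge1$ paths. We pair the $2u$ ends and
then insert the $T-u$ inner vertices one at a time, which gives
\[
m(u)\prod_{j=u}^{T-1}2j=m(T)\,\eta(T)/\eta(u)
\]
possibilities. Each cycle can then be completed in $h(n-T)$ ways, and the
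remaining half-edges paired in $m(N-2n+T)$ ways.

In each colouring, the two cycles receive a uniformly random pair of $n$-sets
of slots with $T$ slots in common. There are
$\binom Nn\binom nT\binom{N-n}{n-T}$ such pairs, and in
$q^n\binom nT(q-1)^{n-T}$ of them both sets are rainbow. Consequently
\begin{multline}\label{R}
R=\frac{\eta(T)\,\eta(n-T)^2}{\eta(u)\,\eta(n)^2}\cdot
\frac{m(T)\,m(n-T)^2\,m(N-2n+T)\,m(N)}{m(n)^2\,m(N-n)^2}\\
\times\biggl(\frac{(q-1)^{n-T}\binom Nn}{q^n\binom{N-n}{n-T}}\biggr)^k .
\end{multline}
For $T=0$ and $T=n$ the first factor is replaced by 1 and $1/\eta(n)$,
respectively.

Let $t:=T/n$ and $X:=(T-pn)/\sqrt n$. By \eqref{stirling} and Stirling's
formula, $R\le n^{O(1)}e^{n\Psi(t)}$ always. Since $u\le T$, we also have
$R=O(e^{n\Psi(t)})$ for $t$ in a fixed small neighbourhood of $p$. If $X$ is
bounded, $u/n\to p(1-\theta)$ and $T$ is an integer, then
\begin{equation}\label{Rlocal}
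R\sim\frac{\sqrt{1-\theta}}{1-p}\cdot\sqrt2\cdot(1-p)^{k/2}\,
e^{\Psi''(p)X^2/2}.
\end{equation}

Fix $\theta'$ with $\theta<\theta'<\rho_d^{-(k+1)}$. The function $f_\theta(x)$
is affine and non-decreasing in $\theta$. So the inequality of arithmetic and
geometric means gives $\E x^{2T}\le f_{\theta'}(x)^n$ for all $x>0$ and large
$n$. Hence $\P(T\ge tn)\le e^{-nJ_{\theta'}(t)}$ for $t\ge p$, and likewise for
the lower tail. Apply Lemma~\ref{Lmax} to $\theta'$. There are $0<a_1<a_2$ and
a neighbourhood of $p$ in which $\Psi(t)\le a_1(t-p)^2$ and
$J_{\theta'}(t)\ge a_2(t-p)^2$. The values of $t$ outside this neighbourhood
contribute $o(1)$ to $\E R$, and the part of $R$ coming from inside it is
uniformly integrable.

Finally, $u/n\to p(1-\theta)$ in probability, and $X$ is asymptotically normal
with mean 0 and variance $1/J_\theta''(p)$. A positive proportion of the
vertices have $\theta(K_v)<1$, and for these
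$|\E(-1)^{\xi_v}|=|1-4p(1-\theta(K_v))|<1$. It follows that
$\E\bigl((-1)^{2T}e^{\mathrm{i}yX}\bigr)\to0$ for every real $y$. So the event
that $T$ is an integer has limiting probability $1/2$, independently of $X$. By
\eqref{Rlocal},
\[
\E R\to\tfrac12\sqrt{2(1-\theta)}\,(1-p)^{k/2-1}\,\zeta^{-1/2}.\qedhere
\]
\end{proof}

\section{Irregular rules}\label{S:irr}

We turn to Theorem~\ref{T2}. If $\bar h\le k+1-\eps$, the expectation in
Lemma~\ref{LE} is exponentially small in $n$, since $\rho_d\to e$. By
\eqref{simple}, conditioning on simplicity multiplies it by at most
$e^{O(d^2)}=e^{o(n)}$. This proves the negative half.

From now on $\bar h\ge k+1+\eps$, so $\Delta\ge3$. All constants depend only on
$\eps$, $\Delta$ and $k$, and we assume $(\ln n)^2\le d\le n^{1/4}$. Since
$e^{-x}$ is convex on $[0,\ln\Delta]$ and $\bar h\ge1$,
\[
\frac1n\sum_v\frac1{r_v}\le\beta_0:=1-\frac{1-1/\Delta}{\ln\Delta}<1.
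\]
Choose constants $\gamma,\delta>0$ so small that
\[
\beta:=\frac{\max\bigl(\beta_0e^{(k+1)\gamma},\,e^{-\eps/2}\bigr)}{1-\delta}<1,
\]
and put
\[
\Lambda:=\Bigl\lceil\frac{2\ln d}{\ln(1/\beta)}\Bigr\rceil,\qquad
s:=\lfloor n/\Lambda\rfloor,\qquad\tau:=(dn)^{-(k+1)}.
\]

We generate the configuration from $k+1$ independent uniform permutations, one
of the half-edges and one of the slots of each colouring. The $i$th tuple
consists of the half-edges in positions $2i-1$ and $2i$ and the slots in
position $i$. The first $N_0:=\lceil(1-\delta)N\rceil$ tuples are \emph{old}. A
point in no old tuple is \emph{fresh}.

Divide $\{1,\dots,n\}$ into $s$ fixed intervals, called \emph{blocks}, each of
length $\Lambda$ or $\Lambda+1$. A \emph{link} is a pair $(i,i+1)$ within a
block. A \emph{system} consists of
\begin{itemize}
\item an ordering $v_1,\dots,v_n$ of the vertices;
\item an arc of $K_v$ for each $v$, giving its \emph{entry} and \emph{exit}
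half-edges;
\item for each colouring, a slot for each link, no two of the same colour.
\end{itemize}
The link $(i,i+1)$ defines a tuple, formed by its slots, the exit of $v_i$ and
the entry of $v_{i+1}$. Each block thus defines a legal path, whose \emph{ends}
are the entry of its first vertex and the exit of its last. The $2s$ ends form
the \emph{end set} of the system. A path is \emph{present} if its tuples are
old and its ends are fresh, and a system is present if all its paths are.

Suppose that the old tuples form a simple graph. A tuple is \emph{admissible}
if its points are fresh and it joins two distinct vertices not joined by an old
tuple. Two admissible tuples \emph{conflict} if they share a point or join the
same two vertices. A random set $M$ is \emph{$\sigma$-spread} if
$\P(J\subseteq M)\le\sigma^{|J|}$ for every set $J$.

Again there are three lemmas, proved in Sections \ref{SP}--\ref{SS}.

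\begin{lemma}\label{LP}
With probability at least $1-e^{-n/d}$, there is in $G_k^*(n,d)$ a family of at
least $e^{-O(s)}(dn/s)^{2s}$ systems with distinct end sets, in each of which
all but at most $s/\Lambda$ paths are present.
\end{lemma}

\begin{lemma}\label{LM}
Let $c>0$ be a constant. Suppose that the old tuples form a simple graph and
admit a family as in Lemma~\ref{LP}, that each $K_v$ has at least $cd$ disjoint
arcs on fresh half-edges, and that each colour has at least $cd$ fresh slots.
Then, for some constant $\alpha>0$, there is a $d^{-\alpha}\tau$-spread random
set $M$ of admissible tuples without conflicts, such that $M$ and the old
tuples together always contain a legal rainbow Hamilton cycle.
\end{lemma}

\begin{lemma}\label{LS}
Fix old tuples that extend to a simple configuration, and let $M$ be a
$(\ln n)^{-3}\tau$-spread random set of at most $n$ admissible tuples without
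conflicts. Then a uniformly random simple extension \whp{} contains one of the
possible values of $M$, uniformly in these choices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition on the configuration being simple. Since $d^2=o(n/d)$, the conclusion
of Lemma~\ref{LP} still holds \whp, by \eqref{simple}.

Each $K_v$ has at least $d$ arcs, hence at least $d/(4\Delta)$ disjoint ones.
The points of any one cell lie in distinct tuples, and given the configuration,
the tuples that are not old form a uniformly random set of size
$\lfloor\delta N\rfloor$. This set can be coupled to contain, \whp, a set
including each tuple independently with probability $\delta/2$. As
$d\ge(\ln n)^2$, Chernoff's bound shows that the other hypotheses of
Lemma~\ref{LM} hold \whp, for a suitable constant $c$.

All these hypotheses depend only on the old tuples, and given those, the
configuration is a uniformly random simple extension. Lemmas~\ref{LM} and
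\ref{LS} now give the result with $C=\max(2,3/\alpha)$.
\end{proof}

\section{Systems of paths}\label{SP}

In this section we prove Lemma~\ref{LP}. Let $\omega$ and $\omega'$ be
independent uniformly random systems. Put $\eps_1:=\eps\gamma/2$. We call a
system \emph{good} if, for every $\ell$ and every union $I$ of $\ell$ intervals
in $\{1,\dots,n\}$,
\begin{equation}\label{good}
\sum_{i\in I}\ln r_{v_i}\ge\bar h|I|-\eps_1n-C_1\ell .
\end{equation}
By Hoeffding's inequality for sampling without replacement, $\omega$ fails to
be good with probability at most
\begin{multline*}
\sum_\ell\binom{n+1}{2\ell}
\exp\Bigl(-\frac{2(\eps_1n+C_1\ell)^2}{n\ln^2\Delta}\Bigr)\\
\le e^{-2\eps_1^2n/\ln^2\Delta}\bigl(1+e^{-2\eps_1C_1/\ln^2\Delta}\bigr)^{n+1}.
\end{multline*}
We fix the constant $C_1$ so large that this is $o(1)$.

Let $T$ and $U$ be the numbers of tuples and of ends common to $\omega$ and
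$\omega'$, and let $y:=dnN^k/(1-\delta)$.

\begin{lemma}\label{Loverlap}
For $1\le x\le dn/(\delta s)$,
\[
\E\bigl(\ett{\omega\text{ good}}\,y^Tx^U\bigr)
\le\exp\Bigl(O\Bigl(\frac nd+\frac{xs^2}{dn}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
A \emph{pattern} is a set of $j$ links and $u$ of the $2s$ ends of blocks. We
bound $y^Tx^U$ by the sum of $y^jx^u$ over those patterns for which the
corresponding tuples and ends of $\omega$ also belong to $\omega'$.

A pattern splits into $\ell$ components, each an interval of indices joined by
its links, or a single index carrying one of its ends. The components cover a
set $I$ of $m=j+\ell$ indices. Let $\ell_0$ of them carry no end.

Fix $\omega$. The vertices of each component must be consecutive in $\omega'$,
in the same or the opposite order. There are at most $2n$ ways to place a
component without an end, and at most $2s$ ways to place one with an end. A
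given placement of all components has probability at most $1/[n]_m$. Given the
placement, a vertex $v$ with two prescribed half-edges receives the right arc
with probability at most $1/(dr_v)$. At most two vertices in each component
have only one prescribed half-edge, and for these the bound is
$\Delta/(dr_v)$. The slots agree with probability $([n]_jq^j)^{-k}$. Since
$[n]_m\ge n^me^{-m^2/n}$, the pattern contributes at most
\begin{equation}\label{pattern}
x^un^{\ell_0}s^{\ell-\ell_0}\Bigl(\frac{2\Delta^2}{dn}\Bigr)^\ell\cdot
\frac{e^{(k+1)m^2/n}}{(1-\delta)^m}\,
\E\Bigl(\ett{\omega\text{ good}}\prod_{i\in I}\frac1{r_{v_i}}\Bigr).
\end{equation}

The last expectation is at most $\beta_0^m$, by Maclaurin's inequality; we use
this when $m\le\gamma n$. When $m>\gamma n$, it is at most
$e^{-(k+1+\eps/2)m+C_1\ell}$ by \eqref{good}. In both cases the part of
\eqref{pattern} after the dot is at most $\beta^me^{C_1\ell}$.

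The bound is now a product over components, so its sum over all patterns is at
most the exponential of its sum over all single components. There are at most
$n$ components of any given length with no end, and at most $2s$ with one. There
are $s$ components with two ends, and they have length at least $\Lambda$. The
exponent is therefore
\[
O\bigl((n^2+xs^2+x^2s^2\beta^\Lambda)/(dn)\bigr).
\]
Since $\beta^\Lambda\le d^{-2}$ and $x=O(d\Lambda)$, we have
$x\beta^\Lambda=O(1)$.
\end{proof}

We also need Talagrand's convex distance inequality for random permutations
\cite{Tal}, in McDiarmid's extension \cite{McD02} to several independent
permutations. If $\cA$ and $\cB$ are events with
$\P(\cA)\P(\cB)\ge e^{-t^2/16}$, then there is an outcome $\pi\in\cA$ with the
following property: for every assignment of weights $z_i\ge0$ to the positions,
some $\pi'\in\cB$ satisfies
\begin{equation}\label{tal}
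\sum_{i:\,\pi_i\ne\pi_i'}z_i\le t\Bigl(\sum_iz_i^2\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LP}]
For $j,u=O(n)$, the probability that $j$ given disjoint tuples are old and $u$
other given half-edges are fresh is
\begin{equation}\label{prob}
\frac{2^j[N_0]_j\,[2(N-N_0)]_u}{[dn]_{2j+u}\,([N]_j)^k}
=y^{-j}\delta^ue^{O(n/d)}.
\end{equation}
In particular, all systems have the same probability $P_1$ of being present.
Two systems are both present with probability at most
$P_1^2y^T\delta^{-U}e^{O(n/d)}$.

For a set $S$ of $2s$ half-edges, let $W_S$ be $1/P_1$ times the proportion of
all systems that are good, are present and have end set $S$. Let
$W:=\sum_SW_S$, so that $\E W=1-o(1)$. Lemma~\ref{Loverlap} with $x=1/\delta$
gives $\E W^2\le e^{O(n/d)}$. Two systems with the same end set have $U=2s$, so
the same lemma with $x=dn/(\delta s)$ gives
\[
\E\sum_SW_S^2\le e^{O(s)}\Bigl(\frac s{dn}\Bigr)^{2s}.
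\]
By the Paley--Zygmund inequality, $\P(W\ge1/2)\ge e^{-O(n/d)}$. By Markov's
inequality, $\sum_SW_S^2$ exceeds $e^s$ times its mean with probability at most
$e^{-s}$, which is much smaller since $n/d=o(s)$. The number of $S$ with
$W_S>0$ is at least $W^2/\sum_SW_S^2$. So there is an event $\cA$, of
probability $e^{-O(n/d)}$, on which the present systems have at least
$Q:=e^{-O(s)}(dn/s)^{2s}$ different end sets.

Let $\cB$ be the event that there is no family of $Q/2$ systems as in the
statement, and suppose that $\P(\cB)>e^{-n/d}$. Take $\pi\in\cA$ as in
\eqref{tal}, with $t=O(\sqrt{n/d})$. Choose one system present in $\pi$ for
each end set that occurs. Let $z_i$ be the proportion of the chosen systems
that use the point in position $i$ of $\pi$. Then
$\sum z_i^2\le\sum z_i\le(k+2)n$. So there is $\pi'\in\cB$ in which a chosen
system has on average only $O(n/\sqrt d)=o(s/\Lambda)$ points displaced.

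At least half of the chosen systems thus have at most $s/\Lambda$ points
displaced. A path with no point displaced is still present in $\pi'$. This
contradicts $\pi'\in\cB$.
\end{proof}

\section{Closing the cycle}\label{SM}

\begin{proof}[Proof of Lemma~\ref{LM}]
Let $\cS$ be the family of end sets. We first remove the ends that occur too
often, by the maximality argument familiar from work on sunflowers
\cite{ALWZ}. Write $\cS_R:=\{S\in\cS:S\supseteq R\}$, and let $R$ be a maximal
set with $|\cS_R|\ge d^{-3|R|/4}|\cS|$. If $S$ is uniform in $\cS_R$, then
$S\setminus R$ is $d^{-3/4}$-spread. Furthermore,
\[
d^{-3|R|/4}e^{-O(s)}\Bigl(\frac{dn}s\Bigr)^{2s}
\le|\cS_R|\le\binom{dn}{2s-|R|}\le e^s\Bigl(\frac{dn}s\Bigr)^{2s-|R|}.
\]
Hence $d^{|R|/4}\le e^{O(s)}$, that is, $|R|=O(s/\Lambda)$.

We construct $M$ in three steps.

\smallskip\noindent
{\bf Step 1: pieces.}
Take the system corresponding to a uniformly random $S\in\cS_R$. Break up into
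single vertices every path that is not present or has an end in $R$. If
necessary, break up further paths so that at least $s/\Lambda$ are broken. The
number of single vertices is between $s$ and $O(s)$, and at least $s/2$ paths
remain. Give each single vertex a new entry and exit by choosing, uniformly and
independently, one of its $cd$ or more disjoint fresh arcs. The remaining paths
and the single vertices are the two sorts of \emph{pieces}.

\smallskip\noindent
{\bf Step 2: order.}
Fix a cyclic sequence of places, one for each piece and each labelled with a
sort, having at most $L=O(1)$ places for single vertices in a row. In an
arrangement of the pieces in these places, a junction between consecutive
pieces is \emph{forbidden} if the last vertex of the one is joined by an old
tuple to the first vertex of the next. Choose uniformly an arrangement with no
forbidden junction.

To see that one exists, consider any arrangement and any place $i$. For all but
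at most $4d+3$ places $i'$ of the same sort, exchanging the pieces at $i$ and
$i'$ leaves none of the four junctions next to them forbidden. (We exclude $i$,
its two neighbours, and at most $d$ places for each junction.) Forbidden
junctions can therefore be removed one after another.

The same exchanges bound probabilities. Suppose that a sort has $a\ge s/2$
pieces, and condition on the places of $j$ of them and of any pieces of the
other sort. A further piece is in a given place with probability at most
$1/\max(1,a-j-4d-2)$, because an arrangement with the piece elsewhere arises
from at most one exchange. Since $d\ln s=o(s)$, multiplying these bounds shows
that
\begin{equation}\label{places}
\P(m\text{ given pieces are in given places})\le\bigl(O(1)/s\bigr)^m .
\end{equation}

\smallskip\noindent
{\bf Step 3: colours.}
In each colouring, the number of colours not used by the remaining paths equals
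the number of junctions. Assign these colours to the junctions by a uniformly
random bijection, and choose a uniformly random fresh slot of each. Each
junction now gives a tuple, formed by its slots, the exit of one piece and the
entry of the next. Let $M$ be the set of these tuples.

\smallskip
The tuples of $M$ are admissible and do not conflict, and with the remaining
paths they form a legal rainbow Hamilton cycle. It remains to bound
$\P(J\subseteq M)$ for a set $J$ of $j\ge1$ disjoint tuples.

Specify, in one of $4^j$ ways, which half-edges of $J$ are to be ends of paths
and which are to belong to single vertices. Let there be $u$ such ends and $w$
such vertices. With these as nodes, $J$ forms a graph. If the specification can
be realised, then the components of this graph are paths with at most $L+1$
edges, each containing at most two ends. If there are $\ell$ components, then
\[
\ell\ge j/(L+1),\qquad u+w=j+\ell,\qquad u\le2\ell .
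\]
So Step 1 produces the required half-edges with probability at most
\[
d^{-3u/4}(cd)^{-w}\le O(1)^j\,d^{-j-\ell/2}.
\]

Given this, $J$ joins certain pieces into $\ell'\le j$ strings, which contain
$j+\ell'$ pieces in all. Each string has $O(s)$ possible positions, so by
\eqref{places}, Step 2 realises $J$ with probability at most $(O(1)/s)^j$. The
same bound holds if $J$ prescribes the whole cyclic order, since then $j\ge s$
and the $O(s)$ rotations are absorbed in the constant. Step 3 gives the right
slots with probability at most $(O(1)/(sd))^{kj}$. Altogether,
\[
\P(J\subseteq M)\le\Bigl(O(1)\,\Lambda^{k+1}d^{-1/(2L+2)}\,\tau\Bigr)^j .
\]
As $\Lambda=O(\ln d)$, we may take $\alpha=1/(2L+3)$.
\end{proof}

\section{The reserved edges}\label{SS}

The theorem of Frankston, Kahn, Narayanan and Park
\cite[Theorem 1.6 and Remark 2.2]{FKNP} states that there is an absolute
constant $C_0$ with the following property. If $M$ is a $\sigma$-spread random
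set of size at most $n$, then a set including each element independently with
probability at least $C_0\sigma\ln n$ \whp{} contains a possible value of $M$.

Our reserved tuples are not independent, since conflicting tuples exclude each
other. However, $M$ never uses two conflicting tuples, and we show that the
exclusion then costs only a logarithmic factor. The comparison is made one
cluster at a time, in the manner of McDiarmid's coupling \cite{McD80}.

\begin{proof}[Proof of Lemma~\ref{LS}]
Expose the remaining tuples in order. Call an admissible tuple \emph{available}
if it is neither exposed nor in conflict with an exposed one. We first check
that, as long as $m\ge\delta N$ half-edges are unexposed, the next tuple is
within a factor $1+o(1)$ of being uniform over the available ones.

The slots are exactly uniform, so consider the half-edges $a,b$ of an available
tuple. We compare the simple extensions containing the pair $ab$ with those
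having no edge between the vertices of $a$ and $b$. We do so by the switching
that replaces three unexposed pairs $ab$, $xz$, $yw$ by $ax$, $by$, $zw$. It
can be applied in $m^2-O(d^2m)$ ways to an extension of the first class, and
reversed in $m-O(d^2)$ ways in one of the second. The ratio of the sizes of the
classes is thus $(1+o(1))/m$. There are at most $d^2=o(m)$ possible pairs
between the two vertices, so the second class has probability $1-o(1)$. Hence
$ab$ occurs with probability $(1+o(1))/m$, as required.

We may therefore run the exposure in continuous time, each available tuple
arriving at a rate that depends on the past but lies in $[1/2,1]$. Give every
admissible tuple a Poisson clock of rate 1, and give each ring an independent
uniform mark in $[0,1]$. A tuple is exposed when it rings, if it is available
and the mark is at most its current rate.

A tuple conflicts with at most $b_0/\tau$ others, where $b_0:=k+3$. Let $H$
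contain each admissible tuple independently with probability $\tau/(2b_0)$. By
comparison with a subcritical branching process, \whp{} every component of the
conflict graph on $H$ has size at most $L_0=\Theta(\ln n)$.

Stop the clocks at the time when each has rung with probability
$\tau/(4b_0L_0)$. The set of tuples that have rung can be generated by keeping
each member of $H$ independently with probability $1/(2L_0)$. It has \whp{}
only $O(N/\ln n)$ members, so the condition $m\ge\delta N$ holds throughout.
Call a tuple \emph{sure} if it has rung, its first mark is at most $1/2$, and
no conflicting tuple has rung. Every sure tuple is then exposed, so it is
enough to show that \whp{} the sure tuples contain a value of $M$.

Condition on $H$, with all components of size at most $L_0$. The sets of sure
tuples in different components are independent. Let $J$ be a non-empty subset
of a component, without conflicts. The probability that the sure tuples of the
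component are exactly those of $J$ is at least
\[
(4L_0)^{-|J|}\Bigl(1-\frac1{2L_0}\Bigr)^{L_0}\ge(8L_0)^{-|J|}.
\]

We now replace, one component at a time, the set of sure tuples by a set
including each tuple of the component independently with probability
$1/(8L_0)$. This never increases the probability of containing a value of $M$.
Indeed, fix the sets in the other components. Then either a value of $M$ is
contained already, or this happens just when the set in the current component
contains a member of some family $\cJ$ of non-empty sets without conflicts. The
probability of that is at least $\sum_{J\in\cJ}(8L_0)^{-|J|}$ before the
replacement, since the events in the previous paragraph are disjoint. After the
replacement it is at most the same sum, by the union bound.

When all components have been replaced, and $H$ is again random, we have a set
including each admissible tuple independently with probability
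$\tau/(16b_0L_0)$. For large $n$ this exceeds $C_0(\ln n)^{-2}\tau$. By the
theorem quoted above, the set \whp{} contains a value of $M$.
\end{proof}

\end{document}
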